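\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Energy shells, stationary states and the thermal entropy of quasi-probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the thermal entropy formulas for the Wigner, Husimi and $P$ functions of an oscillator survive as inequalities for non-Gaussian states of arbitrary positive quadratic Hamiltonians. For the Wigner function and all smoother orderings, the energy-shell average of any state, when non-negative, is majorized by that of the ground state. For states at least as hot as a temperature $T$, the Gibbs state takes the place of the ground state. A finite-resolution version answers a question of Liu and Qiao on multimode shells. For every ordering sharper than Wigner's, the entropy is unbounded below at every temperature. Finally, we construct mixtures of multimode number states whose Wigner function is positive and has less entropy than the vacuum. The Wigner entropy conjecture therefore fails even without coherence or entanglement.
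\end{abstract}
\maketitle

\section{Introduction}

A quasi-probability represents a density operator $\hat\rho$ by a normalized function on phase space, which may take negative values. The standard examples form the family of Cahill and Glauber \cite{CG}, labelled by an ordering parameter $s\le1$. The values $s=1,0,-1$ give the $P$, Wigner and Husimi functions. Whenever such a function is non-negative, one can measure its spread with the tools of information theory and ask what limits quantum mechanics places on it.

We consider $n$ oscillators, with $\hbar=k_B=1$ and
\begin{equation}
\hat H=\sum_{j=1}^n\omega_j\Big(\hat N_j+\frac12\Big),\qquad
\HH(\alpha)=\sum_{j=1}^n\omega_j|\alpha_j|^2,\qquad
\dd\mu=\prod_{j=1}^n\frac{\dd^2\alpha_j}{\pi}.
\end{equation}
Every positive-definite quadratic Hamiltonian has this form in its normal modes. Let $f$ be the $s$-ordered function of $\hat\rho$, normalized with respect to $\mu$, and put $\kappa=(1-s)/2$. For the Gibbs state at temperature $T$,
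\begin{equation}
f_T=\prod_j\gamma_je^{-\gamma_j|\alpha_j|^2},\qquad
\gamma_j=\frac1{\bar n_j+\kappa},\qquad
\bar n_j=\frac1{e^{\omega_j/T}-1}.
\end{equation}
Its entropy $S(f)=-\int f\ln f\,\dd\mu$ equals $\sum_j(1-\ln\gamma_j)$.

Pennini, Plastino and Rocca \cite{PPR} studied these Gaussians for $n=1$. They found that the Wigner entropy stays above $1-\ln2$ and that the Husimi case is equally well behaved. The $P$ function, in contrast, violates the corresponding uncertainty bounds below $T_{crit}=\omega/\ln3$.

\subsection{Aim of this work}

We want to know which of these facts hold beyond Gaussian states. Three definitions are needed.

First, we call $\hat\rho$ \emph{at least as hot as $T$} if its vector of occupation numbers is distributed as the Gibbs one plus an independent random vector of non-negative integers. \emph{Every state is at least as hot as $T=0$.} For one mode the condition reads $p_{k+1}\ge e^{-\omega/T}p_k$, where $p_k=\langle k|\hat\rho|k\rangle$. Mixtures of Gibbs states of temperatures $\ge T$ satisfy it for any $n$. Coherences are unrestricted.

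Second, $\bar f$ is the microcanonical average of $f$ over the shells $\HH=E$, and
\begin{equation}
R(E)=1-\int_{\HH\le E}f\,\dd\mu .
\end{equation}
The same objects for the Gibbs state are $\bar f_T$ and $R_T$.

Third, for probability densities we write $f\prec g$ ($g$ majorizes $f$) if $\int\Phi(f)\,\dd\mu\le\int\Phi(g)\,\dd\mu$ for all convex $\Phi$ with $\Phi(0)=0$. This orders all R\'enyi entropies.

\begin{theorem}
Let $s\le0$ and $T\ge0$, let the frequencies $\omega_j>0$ be arbitrary, and let $\hat\rho$ be at least as hot as $T$.
\begin{itemize}
\item[(a)] The ratio $R(E)/R_T(E)$ is non-decreasing.
\item[(b)] Suppose $0=E_0<E_1<\dots\to\infty$, and that $f$ gives non-negative weight to each shell $E_{i-1}\le\HH<E_i$. Then the weight of any finite union of shells is at most the weight that $f_T$ gives to the region $\{\HH\le E\}$ of the same volume. If the shell volumes are bounded, the weights sum to one.
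\item[(c)] If $\bar f\ge0$, then $\bar f\prec\bar f_T\prec f_T$. In particular
\begin{equation}
S(\bar f)\ge S(\bar f_T)\ge\sum_j(1-\ln\gamma_j).\label{main}
\end{equation}
The first inequality is an equality exactly when the occupation numbers have the Gibbs distribution.
\end{itemize}
\end{theorem}

\begin{theorem}
Let $0<s\le1$ and $T\ge0$. There are states at least as hot as $T$ for which $f$ is a positive function of $\HH$ and $S(f)$ is arbitrarily negative.
\end{theorem}

\begin{theorem}
Let $s=0$. There are constants $m_0$ and $c_0>0$ such that, for every $n\ge m_0$, some mixture of $n$-mode number states has finite energy, a strictly positive Wigner function, and
\begin{equation}
S(f)\le n(1-\ln2)-c_0n .
\end{equation}
There is also a sequence of such mixtures whose total mean photon number tends to zero while the deficit $n(1-\ln2)-S(f)$ tends to infinity.
\end{theorem}

\subsection{Earlier results and outline}

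For the Husimi function, the vacuum minimizes the entropy \cite{Lieb} and majorizes all states \cite{LS}. The analogous statements for non-negative Wigner functions were conjectured in Refs.~\cite{VC,VJC}. They were disproved in September 2026 by He \cite{He}, by Van Herstraeten, Cerf and Chabaud \cite{VCC}, and by Liu and Qiao \cite{LQ}.

Those counterexamples rely on coherence between number states. In one mode they must, because Vanbever \cite{Van} proved that the vacuum majorizes every Wigner-positive mixture of one-mode number states. Theorem 3 shows that even the entropy bound implied by his result fails for many modes.

The closest predecessor of Theorem 1 is Ref.~\cite{LQ}. It proves (a) and (b) for one mode at $T=0$, and also treats $-1\le s\le0$ and outputs of one-mode Gaussian channels. It ends by asking whether the bound extends to multimode shells of fixed total energy. Theorem 1 says that it does, for arbitrary frequencies. For equal frequencies and $s=T=0$, the weaker inequality $R\ge R_T$ is due to Lieb and Ostrover \cite{LO}; see also Ref.~\cite{Lerner}. That inequality controls central regions, whereas majorization concerns arbitrary unions of shells. Majorization among Gaussian states is studied in Ref.~\cite{dB}.

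Section \ref{fluct} proves Theorem 1(a), and Section \ref{quant} derives parts (b) and (c) from it. Sections \ref{sharp} and \ref{below} prove Theorems 2 and 3. Section \ref{concl} collects the conclusions.

\section{Energy fluctuations}\label{fluct}

\subsection{Generating function}

Let $s\le0$, so that $\kappa\ge1/2$, and let $G(z)=\mathrm{Tr}\,\hat\rho\prod_jz_j^{\hat N_j}$. For $\lambda>0$,
\begin{equation}
\mathcal L(\lambda):=\int fe^{-\lambda\HH}\dd\mu=\frac{G(z)}{\prod_j(1+\kappa\omega_j\lambda)},\qquad
z_j=1-\frac{\omega_j\lambda}{1+\kappa\omega_j\lambda}.\label{lap}
\end{equation}
For a coherent state this is a Gaussian integral. It extends to all states because coherent projectors span a dense subspace of the trace class, $|z_j|<1$, and $|f|\le2^n\|\hat\rho\|_1$.

If $\hat\rho$ is at least as hot as $T$, then $G(z)=G_1(z)\prod_j[1+\bar n_j(1-z_j)]^{-1}$, where $G_1$ is a probability generating function. Write
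\begin{equation}
z_j=1-\eta+\eta\zeta_j,\qquad
\eta=\frac1{2\kappa}\le1,\qquad
\zeta_j=\frac{1-\kappa\omega_j\lambda}{1+\kappa\omega_j\lambda}.
\end{equation}
Since $\eta\le1$, the binomial theorem gives $G_1(z)=\sum_kq_k\zeta^k$. Here $q$ is a probability distribution on multi-indices $k$, and $\zeta^k=\prod_j\zeta_j^{k_j}$. Hence $\mathcal L=\mathcal L_T\sum_kq_k\zeta^k$ with $\mathcal L_T=\prod_j(1+\omega_j\lambda/\gamma_j)^{-1}$. The Laplace transform of $R$ is therefore
\begin{equation}
\frac{1-\mathcal L}{\lambda}=\frac{1-\mathcal L_T}{\lambda}+\mathcal L_T\sum_kq_k\,\frac{1-\zeta^k}{\lambda}.\label{split}
\end{equation}
We show next that each $(1-\zeta^k)/\lambda$ is the Laplace transform of a non-negative function.

\subsection{A positivity lemma}

\noindent\textbf{Lemma.} \emph{Let $a_1,\dots,a_K>0$ and $B(\lambda)=\prod_{j=1}^K(1-a_j\lambda)/(1+a_j\lambda)$. The inverse Laplace transform $y$ of $B(\lambda)/\lambda$ satisfies $y(t)\le1$ for all $t>0$.}

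\medskip
For equal $a_j$ this is Feldheim's inequality $\sum_{j\le k}(-1)^jL_j(x)\ge0$ for Laguerre polynomials (see Ref.~\cite{Lerner}), on which the one-mode results rest. In general $y$ is a M\"untz--Legendre function \cite{BEZ}. We bound it by choosing a suitable integration contour.

Fix $t$. In the upper half-plane write $e^{t\lambda}B(\lambda)=e^{F(\lambda)}$, where
\begin{equation}
F(\lambda)=t\lambda-2\sum_j\operatorname{artanh}(a_j\lambda),\qquad F(-\bar\lambda)=-\overline{F(\lambda)}.
\end{equation}
We extend $F$ to the real axis from above. Let $\Gamma$ be a path in the closed upper half-plane that starts on the positive axis, avoids the poles of $B$, and goes to $\re\lambda=-\infty$ at bounded height. The inversion formula and an integration by parts give
\begin{equation}
\pi y(t)=\im\int_\Gamma e^F\frac{\dd\lambda}\lambda=-\im\int_\Gamma\ln\lambda\;\dd(e^F).\label{contour}
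\end{equation}
The boundary term is real at the starting point and vanishes at infinity. In the last expression $\Gamma$ may pass through the origin, where $\ln\lambda$ is integrable.

Let $Q$ be the open first quadrant. We use four properties of $F$.
\begin{enumerate}
\item $F'=t-\sum_j2a_j/(1-a_j^2\lambda^2)$ has negative imaginary part in $Q$. So $F$ has no critical point there.
\item $F(iv)=i\chi(v)$, where $\chi(v)=tv-2\sum_j\arctan(a_jv)$ is strictly convex for $v\ge0$. Also $F'(iv)=\chi'(v)$. Denote the minimum of $\chi$ by $\chi(v_*)=-x_*\le0$.
\item On each interval into which the zeros of $B$ divide the positive axis, $\im F$ is a constant multiple of $\pi$ and $F''<0$. Thus a real critical point is simple and is a maximum of $\re F$ along the axis. At the zeros of $B$, $\re F\to-\infty$.
\item $\im F-t\im\lambda$ is bounded, and $F=t\lambda+O(1)$ at infinity.
\end{enumerate}
Since $y$ is continuous, we may discard finitely many values of $t$. We thus assume that $t\ne2\sum_ja_j$ and that $x_*$ is not a positive multiple of $\pi$. Let $x_0$ be the multiple of $2\pi$ with $|x_0-x_*|<\pi$. We build $\Gamma$ from three pieces, joined at points where $F=-ix_0$, that is, where $e^F=1$.

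\emph{Middle piece when $x_0\le x_*$.} Let $v_-\le v_+$ be the non-negative solutions of $\chi(v)=-x_0$; both are zero if $x_*=0$. Put $\lambda_\pm=iv_\pm$ and take the segment from $\lambda_-$ to $\lambda_+=-\bar\lambda_+$. On it $-x_0-\pi<\chi\le-x_0$, so its contribution to (\ref{contour}) is
\begin{equation}
\int_{v_-}^{v_+}\sin\chi(v)\,\frac{\dd v}v\le0 .
\end{equation}

\emph{Middle piece when $x_0>x_*$.} Here $x_*>\pi$, and $iv_*$ is a simple critical point with $F''=-i\chi''(v_*)$. A branch of $\re F=0$ leaves it into $Q$, and along this branch $F=-ix$ with $x$ increasing from $x_*$. By property 2 the branch cannot return to the imaginary axis, and by property 4 it stays bounded while $x\le x_0$. By property 3 it cannot reach the real axis while $x<x_0$. By property 1 it therefore continues to a point $\lambda_0$ with $x=x_0$.

Put $\lambda_\pm=\lambda_0$. Go from $\lambda_0$ back to $iv_*$, and then along the mirror image of the branch to $-\bar\lambda_0$. Mirror points have the same modulus and the same value of $F$. Their arguments are $\vartheta\le\pi/2$ and $\pi-\vartheta$. The terms in $\ln|\lambda|$ cancel, and the contribution is
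\begin{equation}
-\int_{x_*}^{x_0}\big(\pi-2\vartheta(x)\big)\,\dd(\cos x)\le0,
\end{equation}
because the cosine increases on $[x_0-\pi,x_0]$.

\emph{First piece.} If $\lambda_-$ is real, join it to a nearby positive point along the axis. This contributes zero. Otherwise, follow the line $\im F=-x_0$ from $\lambda_-$ in the direction of decreasing $\re F$. If $\lambda_-=iv_-$, the line enters $Q$ because $\chi'(v_-)<0$. Since $\re F<0$ on it, it avoids the imaginary axis and is bounded, so it ends on the positive axis. Traversed towards $\lambda_-$, it has $e^F$ real and increasing. Its contribution is $-\int\arg\lambda\,\dd(e^F)\le0$.

\emph{Last piece.} Follow the line $\im F=-x_0$ from $\lambda_+$ in the direction of increasing $\re F$. If $\lambda_+=iv_+$, it starts towards the right because $\chi'(v_+)>0$. If it runs along the real axis and meets a critical point, continue perpendicularly into $Q$, where $\re F$ keeps increasing by property 3. An ascending line in $Q$ cannot reach the real axis, again by property 3. It cannot reach the imaginary axis either, since $\re F>0$. It therefore goes to infinity at bounded height, with $\re F\to+\infty$.

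The last piece is the mirror image of this line. It starts at $-\bar\lambda_+$, and along it $e^F$ is real and decreases from $1$ to $0$. As $\arg\lambda\le\pi$, it contributes at most $\pi$.

Adding the three contributions gives $\pi y(t)\le\pi$, which proves the lemma.

\subsection{The tail of the energy distribution}

Apply the lemma to the list in which $\kappa\omega_j$ occurs $k_j$ times. It shows that $(1-\zeta^k)/\lambda$ is the transform of a function $c_k\ge0$, with $c_0=0$. By monotone convergence, $c=\sum_kq_kc_k$ has a finite Laplace transform.

The factor $\mathcal L_T$ is the transform of $p=-R_T'$. This density is a convolution of exponential densities, so it is log-concave. Inverting (\ref{split}) gives
\begin{equation}
\frac{R(E)}{R_T(E)}=1+\int_0^Ec(b)\,\frac{p(E-b)}{R_T(E)}\,\dd b .\label{ratio}
\end{equation}
For $E>b$,
\begin{equation}
\frac{R_T(E)}{p(E-b)}=\int_0^\infty\frac{p(E+x)}{p(E-b)}\,\dd x ,
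\end{equation}
and this is non-increasing in $E$ by log-concavity. So the integrand of (\ref{ratio}) is non-negative and non-decreasing in $E$. This proves Theorem 1(a), and shows in particular that $R\ge R_T>0$. For probability distributions, the relation in (a) is known as the hazard rate order \cite{SS}.

\section{Information quantifiers}\label{quant}

The region $\HH\le E$ has volume $v(E)=E^n/(n!\prod_j\omega_j)$, and $-R'=\bar f\,v'$. Define $h=\bar f_T/R_T$. We have
\begin{equation}
\frac1{h(E)}=\int_0^\infty v'(E+x)\,\frac{\bar f_T(E+x)}{\bar f_T(E)}\,\dd x .
\end{equation}
The function $\bar f_T$ is an average of exponentials in $E$, hence log-convex. Both factors under the integral are thus non-decreasing in $E$, and \emph{$h$ is non-increasing}. Equivalently, $R_T$ regarded as a function $\mathcal R(v)$ of the volume is log-convex.

\subsection{Shells of finite width}

We adapt the induction of Ref.~\cite{LQ}. Put $R_i=R(E_i)$ and $v_i=v(E_i)$. Select finitely many shells. Let $P_i$ and $D_i$ be the total weight and volume of the selected shells among the first $i$. The omitted shells have non-negative weight, so $1-P_i\ge R_i$. Also $D_i\le v_i$.

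If shell $i$ is selected, part (a) and log-convexity give
\begin{equation}
\frac{R_i}{R_{i-1}}\ge\frac{\mathcal R(v_i)}{\mathcal R(v_{i-1})}\ge\frac{\mathcal R(D_i)}{\mathcal R(D_{i-1})}=:\sigma_i .
\end{equation}
Consequently
\begin{equation}
1-P_i\ge1-P_{i-1}-(1-\sigma_i)R_{i-1}\ge\sigma_i(1-P_{i-1}).
\end{equation}
By induction $P_i\le1-\mathcal R(D_i)$, which is the bound in (b).

If all shell volumes are at most $d$, part (a) also gives $R(E)\ge e^{-h(0)d}\lim_iR_i$ for every $E$. But $\lambda\int_0^\infty Re^{-\lambda E}\dd E=1-\mathcal L(\lambda)$ tends to zero as $\lambda\downarrow0$. Hence $R_i\to0$, and the weights sum to one.

\subsection{Entropy and participation ratio}

Suppose $\bar f\ge0$. Letting $\lambda\downarrow0$ in (\ref{lap}) shows that $\bar f$ is a probability density. Differentiating in (a) gives $\bar f(E)\le R(E)h(E)$. Define $E'$ by $R_T(E')=R(E)$. Since $R\ge R_T$, we have $E'\le E$, and so
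\begin{equation}
\bar f(E)\le R_T(E')h(E')=\Psi(R(E)),\qquad\Psi:=\bar f_T\circ R_T^{-1}.\label{point}
\end{equation}
Under $\bar f\,\dd\mu$, the variable $R(\HH)$ is uniform on $(0,1)$. If $\Phi$ is convex and $\Phi(0)=0$, then $\Phi(x)/x$ is non-decreasing. Therefore
\begin{equation}
\int\Phi(\bar f)\,\dd\mu\le\int_0^1\frac{\Phi(\Psi(x))}{\Psi(x)}\,\dd x=\int\Phi(\bar f_T)\,\dd\mu\le\int\Phi(f_T)\,\dd\mu .
\end{equation}
The last step is Jensen's inequality on each shell. Taking $\Phi(x)=x\ln x$ gives (\ref{main}).

If $S(\bar f)=S(\bar f_T)$, then (\ref{point}) is an equality wherever $\bar f>0$. Both sides are continuous and $\Psi(R)>0$, so it is an equality everywhere. The equation $\dd R/\dd v=-\Psi(R)$ with $R(0)=1$ then forces $R=R_T$. By (\ref{split}), $q$ is concentrated at $k=0$, so $G_1=1$. The converse follows from (\ref{lap}). This completes the proof of Theorem 1.

In particular, let $f\ge0$ be a function of $\HH$ and let $\hat\rho$ be at least as hot as $T$. For the two classical orderings we obtain
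\begin{align}
S&\ge\sum_j\big[1-\ln\big(2\tanh(\omega_j/2T)\big)\big]&&\text{(Wigner)},\\
S&\ge\sum_j\big[1-\ln\big(1-e^{-\omega_j/T}\big)\big]&&\text{(Husimi)}.
\end{align}
Taking $\Phi(x)=x^2$ shows that the participation ratio $1/\int f^2\dd\mu$ is at least $\prod_j(2/\gamma_j)$. The Gaussian values found in Ref.~\cite{PPR} are thus the minima over this whole class of states.

\section{Orderings sharper than Wigner's}\label{sharp}

Now let $0<s\le1$, so that $0\le\kappa<1/2$. For $b>0$, the density $g_b=e^{-b\HH}\prod_j(b\omega_j)$ is the $s$-ordered function of the unit-trace operator
\begin{equation}
\hat\tau_b=\bigotimes_j(1-r_j)\,r_j^{\hat N_j},\qquad
r_j(b)=\frac{\nu_j}{1+\nu_j},\qquad
\nu_j=\frac1{b\omega_j}-\kappa .
\end{equation}
This operator need not be positive. As $b\to0$, $r_j\to1$. As $b\to\infty$, $r_j\to-\kappa/(1-\kappa)$, whose modulus is \emph{less than one}.

Put $t_j=e^{-\omega_j/T}$. Fix $b_1$ so small that $r_j(b_1)>\max\{t_j,\kappa/(1-\kappa)\}$ for all $j$. Then $|r_j(b_2)|\le r_j(b_1)$ for all large $b_2$. Dividing the generating function of $\hat\tau_b$ by the Gibbs one gives, for mode $j$, the factor
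\begin{equation}
\frac{1-r_j}{1-t_j}\,\frac{1-t_jz_j}{1-r_jz_j}.
\end{equation}
For $b=b_1$, its $k$th Taylor coefficient is at least $(1-r_j)(r_j-t_j)r_j^{k-1}/(1-t_j)>0$. For $b=b_2$, the $k$th coefficient has modulus at most $4\,r_j(b_1)^k/(1-t_j)$.

Hence there is an $\epsilon\in(0,1)$, independent of $b_2$, for which $\hat\rho=(1-\epsilon)\hat\tau_{b_1}+\epsilon\hat\tau_{b_2}$ has a $G_1$ with non-negative coefficients. This diagonal operator is then a state, and it is at least as hot as $T$. Its $s$-ordered function $f=(1-\epsilon)g_{b_1}+\epsilon g_{b_2}$ is positive, and
\begin{equation}
S(f)\le\ln2+(1-\epsilon)S(g_{b_1})+\epsilon\sum_j\big(1-\ln(b_2\omega_j)\big).
\end{equation}
The right side tends to $-\infty$ as $b_2\to\infty$. This proves Theorem 2.

\section{Stationary states below the vacuum entropy}\label{below}

We return to $s=0$ and set $u_j=2|\alpha_j|^2$. Under the vacuum Wigner function $f_0$, the $u_j$ are independent exponential variables of mean one. We write $\EE$ for this average. The mixture $\sum_kp_k|k\rangle\langle k|$ has Wigner function
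\begin{equation}
f=f_0\sum_kp_k\prod_j\ell_{k_j}(u_j),\qquad\ell_k(u)=(-1)^kL_k(2u),\qquad\EE\,\ell_k=1 .
\end{equation}
Call a function of one variable \emph{admissible} if it equals $\sum_kp_k\ell_k$ with $p_k\ge0$ decaying exponentially. It then describes a positive diagonal operator of finite energy.

As in Refs.~\cite{He,VCC,LQ}, we perturb the vacuum and repair the resulting negativity by a further admixture. Those works perturb by a coherence, which costs energy only at second order. A diagonal perturbation costs energy at first order. We will overcome this cost by exciting many modes at once, which requires a nearly optimal repair.

\subsection{One-mode ingredients}

We need admissible functions $\varphi,\psi$ and a number $\theta\in(0,1)$ such that
\begin{equation}
\EE\varphi=1,\qquad V:=\EE\varphi^2>1,\qquad
\psi\ge|\varphi|^{2+\theta},\qquad M:=\EE\psi<V^{1+\theta}.\label{need}
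\end{equation}

The starting point is the one-photon function $\ell_1=2u-1$, for which $\EE\ell_1^2=5$. The range $u<1/2$ contributes negatively to $\EE[\ell_1^2\ln|\ell_1|]$. Dropping it gives
\begin{equation}
\EE\big[\ell_1^2\ln|\ell_1|\big]\le e^{-1/2}\int_0^\infty4x^2\ln(2x)\,e^{-x}\dd x
=8e^{-1/2}\Big(\ln2+\frac32-\gamma_E\Big)<7.85<5\ln5 .\label{key}
\end{equation}
Here $\gamma_E$ is Euler's constant and $5\ln5=8.047\ldots$ Set
\begin{equation}
\varphi=(1-\delta)\ell_1+\tfrac34\,\delta\,e^{u/4}.
\end{equation}
Then $\EE\varphi=1$. By dominated convergence, we can fix $\delta>0$ so small that $V>1$ and $\EE[\varphi^2\ln|\varphi|]<V\ln V$.

The Laguerre generating function and recurrence read
\begin{equation}
e^{bu}=\frac2{2-b}\sum_k\Big(\frac b{2-b}\Big)^k\ell_k\quad(0<b<1),\qquad
\ell_1\ell_k=(k+1)\ell_{k+1}+2k\ell_k+k\ell_{k-1}.
\end{equation}
They show that $\varphi$ and $\varphi^2$ are admissible. Moreover, \emph{every} coefficient of $\varphi^2$ is strictly positive, because $\varphi^2$ contains a term proportional to $e^{u/2}$.

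As $\theta\downarrow0$, the functions $g_\theta=\varphi^2(|\varphi|^\theta-1)/\theta$ decrease to $\varphi^2\ln|\varphi|$. Fix $\theta_0\in(0,1)$ with $\EE g_{\theta_0}<V\ln V$. The continuous function $g_{\theta_0}e^{-3u/4}$ vanishes at infinity.

Polynomials times $e^{-3u/4}$ are uniformly dense among such functions. Indeed, a finite measure annihilating them has a Laplace transform whose derivatives all vanish at $3/4$, so the measure is zero. For any $\epsilon>0$ there is thus a polynomial $\Pi$ with $|g_{\theta_0}-\Pi|\le\epsilon e^{3u/4}$. For small $\epsilon$, the function $\psi_1=\Pi+\epsilon e^{3u/4}$ satisfies
\begin{equation}
\psi_1\ge g_{\theta_0},\qquad\EE\psi_1\le\EE g_{\theta_0}+8\epsilon<V\ln V .
\end{equation}

Put $\psi=\varphi^2+\theta\psi_1$ with $0<\theta\le\theta_0$. The polynomial $\Pi$ involves only finitely many $\ell_k$, so $\psi$ is admissible once $\theta$ is small enough. Furthermore
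\begin{equation}
\psi\ge\varphi^2+\theta g_\theta=|\varphi|^{2+\theta},\qquad M<V(1+\theta\ln V)\le V^{1+\theta}.
\end{equation}
This establishes (\ref{need}).

\subsection{The multimode state}

By (\ref{need}), we can choose $a$ slightly larger than $1/V$ so that
\begin{equation}
aV>1,\qquad a^2V<1,\qquad a^\theta M<V .
\end{equation}
On $m$ modes define
\begin{equation}
X=a^m\prod_{j=1}^m\varphi(u_j),\qquad Y=a^{(2+\theta)m}\prod_{j=1}^m\psi(u_j)\ge|X|^{2+\theta}.
\end{equation}
The relevant averages are
\begin{equation}
\epsilon_1=\EE X=a^m,\qquad
\epsilon_2=\EE Y=(a^{2+\theta}M)^m,\qquad
\Delta=\EE X^2=(a^2V)^m .
\end{equation}
By the choice of $a$, the quantities $\Delta$, $\epsilon_1/\Delta$ and $\epsilon_2/\Delta$ all tend to zero exponentially in $m$. Let
\begin{equation}
f=f_0U,\qquad U=\frac{1+X+Y}Z,\qquad Z=1+\epsilon_1+\epsilon_2 .
\end{equation}
Since $\varphi$ and $\psi$ are admissible, $f$ is the Wigner function of a mixture of number states. It is strictly positive, because $1-x+x^{2+\theta}>0$ for all $x\ge0$. Its total mean photon number is
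\begin{equation}
\langle\hat N\rangle=O\big(m(\epsilon_1+\epsilon_2)\big)=o(\Delta).
\end{equation}

\subsection{Entropy deficit}

We have $\ln f_0=m\ln2-\sum_ju_j$ and $\EE[U\sum_ju_j]=m+2\langle\hat N\rangle$. These give the balance used in Refs.~\cite{He,VCC}:
\begin{equation}
S(f)=m(1-\ln2)+2\langle\hat N\rangle-\EE[U\ln U].\label{balance}
\end{equation}
Let $X'=X$ where $|X|\le1$, and $X'=0$ elsewhere. Then
\begin{equation}
\EE X'^2\ge\EE X^2-\EE|X|^{2+\theta}\ge\Delta-\epsilon_2 .
\end{equation}
Apply the inequalities $U\ln U\ge U+Uw-e^w$ and $e^w\le1+w+w^2$ with $w=X'/2$. Since $\EE U=1$ and $|X'|\le1$,
\begin{align}
\EE[U\ln U]&\ge\frac12\EE[(U-1)X']-\frac14\EE X'^2\nonumber\\
&\ge\Big(\frac1{2Z}-\frac14\Big)\EE X'^2-\frac{\epsilon_1+2\epsilon_2}{2Z}
\ge\Big(\frac14-o(1)\Big)\Delta .
\end{align}
By (\ref{balance}), for all sufficiently large $m$,
\begin{equation}
S(f)\le m(1-\ln2)-\Delta/5 .
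\end{equation}

Fix one such value $m_0$. For $n\ge m_0$, take $\lfloor n/m_0\rfloor$ copies of the state and put the remaining modes in the vacuum. Entropy is additive, so the deficit is at least $c_0n$ for some $c_0>0$.

Alternatively, let $m\to\infty$ and take $\lceil(\Delta\langle\hat N\rangle)^{-1/2}\rceil$ copies. Because $\langle\hat N\rangle=o(\Delta)$, the total photon number tends to zero while the deficit diverges. This proves Theorem 3.

\section{Conclusions}\label{concl}

We have extended the thermal analysis of quasi-probabilities from one-mode Gaussians to non-Gaussian states of arbitrary positive quadratic Hamiltonians.

\begin{itemize}
\item For $s\le0$, the thermal entropy formulas are sharp lower bounds for non-negative functions of the classical energy $\HH$, among states at least as hot as $T$. They follow from a majorization relation that also holds for shells of finite width. At $T=0$ this settles the multimode question of Ref.~\cite{LQ}.

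\item Wigner's ordering is the exact threshold for such a bound. Beyond Gaussian states, the anomaly of the $P$ function noted in Ref.~\cite{PPR} occurs for every $s>0$ and at every temperature.

\item The bound does not extend from functions of $\HH$ to functions of the operator $\hat H$. The states of Theorem 3 are separable and stationary, and they are functions of $\hat H$ when the frequencies are rationally independent. Yet their Wigner entropy lies below the vacuum value by an amount proportional to the number of modes.
\end{itemize}

Our construction gives no numerical value for $m_0$, and the small margin in (\ref{key}) suggests that it needs many modes. By Ref.~\cite{Van}, at least two are necessary. The smallest possible number remains open, as does the exact infimum of the Wigner entropy.

\end{document}
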